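\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL} \DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO} \DeclareMathOperator{\UU}{U}
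\DeclareMathOperator{\Lie}{Lie} \DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Transfers to Shimura varieties]
{Cusp forms over arbitrary number fields and their transfers to
Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $\pi$ a cohomological cusp form on
$\GL_n$ over $K$. We determine when some homomorphism of $L$-groups
gives $\pi$ an infinity type that can occur in the Betti or coherent
cohomology of a Shimura variety or of its boundary. For $n=2$ this
happens exactly when $K$ is at most quadratic over a totally real
field, and for $n\geq 3$ exactly when $K$ is totally real or CM. We
also give a necessary and sufficient condition for every adjoint
absolutely simple group over every number field.
\end{abstract}

\keywords{Automorphic representations, Shimura varieties,
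functoriality, limits of discrete series}

\subjclass[2020]{Primary 11F70; Secondary 11F75, 11F80, 11G18}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field with maximal totally real subfield $K^+$,
and let $\pi$ be a regular algebraic cuspidal automorphic
representation of $\GL_n(\A_K)$, where $n\geq 2$. The Hecke
eigenvalues of $\pi$ are algebraic numbers whatever $K$ is \cite{C},
and they are expected to come from $\ell$-adic Galois
representations. The known constructions of these representations
begin by moving $\pi$ to another group, where it becomes visible in
the cohomology of a Shimura variety. For $n=2$ and $K$ imaginary
quadratic, Harris, Soudry and Taylor \cite{HST,T} used a limit of
discrete series on $\GSp_4$, under a condition on the central
character. Their construction was extended to CM fields by Mok
\cite{M}, and to all quadratic extensions of totally real fields by
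Boxer, Calegari, Gee and Pilloni \cite[\S 2.7]{BCGP}. For arbitrary
$n$ and $K$ totally real or CM, Harris, Lan, Taylor and Thorne
\cite{HLTT} and Scholze \cite{S} used the boundary of a Shimura
variety.

Already for a complex cubic field no such construction is known,
although there is numerical evidence for reciprocity \cite{GY}.
Since Galois representations can now be attached to coherent
cohomology in all degrees \cite{GK,PS}, one may ask whether a better
transfer, perhaps to an exceptional group, reaches further fields.
The individual archimedean components of $\pi$ show no obstruction,
because they are of the same kind as over a totally real or CM
field. This paper answers the question. We call $\pi$
\emph{accessible} if some homomorphism of $L$-groups, non-trivial on
the derived group, gives it an infinity type that can occur in the
cohomology of a Shimura variety or of its boundary (see
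Definition~\ref{access} for the exact meaning).

\begin{thm}\label{thm1}
For $n=2$ the representation $\pi$ is accessible if and only if
$[K:K^+]\leq 2$. For $n\geq 3$ it is accessible if and only if $K$
is totally real or CM.
\end{thm}

There is a similar criterion for other groups. Let $H$ be a
connected reductive group over $\Q$, and let $\DD$ be the set of
nodes of its absolute Dynkin diagram. The Galois group of $\Q$ acts
on $\DD$ and commutes with the opposition involution $\iota$. We
denote by $\Delta$ the group of permutations of $\DD$ generated by
the products $\iota c'$, where $c'$ runs through all complex
conjugations. We put $\Gamma=\Gal(\ov\Q/\Qcm)$, where $\Qcm$ is the
compositum of all CM fields, and we call $H$ \emph{CM-inner} if
$\Gamma$ acts trivially on $\DD$. Cohomological representations of
CM-inner groups will count as accessible by definition, so only the
other groups are of interest.

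\begin{thm}\label{thm2}
Let $H_0$ be an adjoint absolutely simple group over $K$, and suppose
that $H=\Res_{K/\Q}H_0$ is not CM-inner. A cohomological cuspidal
representation $\pi$ of $H(\A_\Q)$ with infinitesimal character
$\mu$ is accessible if and only if the following two conditions hold.
\begin{enumerate}
\item[1.] Every orbit of $\Delta$ on $\DD$ has at most two elements.
\item[2.] Either $K$ is totally real, or some simple factor of
$\hat H$ has a non-trivial irreducible representation on which every
Galois conjugate of $\mu$ has distinct eigenvalues.
\end{enumerate}
If they hold and $\pi_\infty$ is tempered, then the homomorphism can
be chosen to carry the Langlands parameter of $\pi_\infty$ to that of
a non-degenerate limit of discrete series of a Hermitian group.
\end{thm}

\begin{rem}
For $K$ totally real, Condition~1 fails only for the triality forms
of $D_4$ whose cubic field is not totally real. For other $K$ it
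forces $[K:K^+]=2$. Condition~2 is then automatic in types
$A,B,C,G_2$, holds for sufficiently general weights in types
$D,E_6,E_7$, and never holds in types $F_4,E_8$, which have no
non-trivial weight multiplicity free representation
\cite[\S 4.6]{Ho}.
\end{rem}

\begin{rem}\label{cubic}
We also show that the orbits of $\Gamma$ have $1$, $2$ or $4$
elements whenever $\pi$ transfers to a non-degenerate limit of
discrete series on any group, Hermitian or not
(Theorem~\ref{orbits}). Hence no such transfer exists over a complex
cubic field.
\end{rem}

\begin{rem}
The closest earlier results known to us are the following.
\begin{enumerate}
\item[1.] Goldring \cite{Go} showed that functoriality cannot remove
a degeneracy already present in $\pi_\infty$, as for Maass forms. Our
$\pi_\infty$ is regular, and the obstruction is global.
\item[2.] Patrikis \cite[Remark~2.4.8]{P} observed that a regular
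algebraic cusp form over a CM field can only be induced from a CM
field. This is an instance of the regular case of
Theorem~\ref{orbits}.
\item[3.] Johansson and Thorne \cite{JT} studied which Galois
representations over CM fields can occur in the \'etale cohomology of
Shimura varieties.
\end{enumerate}
Our main concern is with transfers of singular infinitesimal
character, since only these can leave the class of CM-inner groups.
\end{rem}

\begin{rem}
The theorems are unconditional, but they do not construct new Galois
representations. In the positive direction we produce the
homomorphism of $L$-groups and identify the archimedean parameter,
without proving the corresponding case of functoriality. In the
negative direction we exclude functorial transfers, and we say
nothing about congruences that do not start from one.
\end{rem}

Here is the plan of the argument. The weight of $\pi$ is fixed by
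$\Delta$, and the Hecke characters involved in a transfer are subject
to the theorem of Artin and Weil. Together these facts show that the
action of $\Delta$ is realized inside the centralizer of the
transferred infinitesimal character. In coherent cohomology all simple
factors of this centralizer are of type $A_1$, and each root meets at
most two of them. A simple root of $\hat H$ is therefore a sum of at
most three eigenvectors of $\Delta$ with quadratic characters. Its
conjugates are linearly independent, so there are at most two. For
the converse we induce to a unitary group, except for outer forms of
$E_6$, which go to the Hermitian form of $E_7$.

\section{Transfers}

We regard $\ov\Q$ as a subfield of $\C$. This fixes a complex
conjugation $c$ and a map from $W_\R=\C^\times\cup j\C^\times$ to the
Weil group $W_\Q$. The field $\Qcm$ consists of the algebraic numbers
on which all complex conjugations agree. Hence $\Gamma$ is
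topologically generated by the products of two complex conjugations,
and
\begin{equation}\label{gen}
\text{$\Delta$ is generated by $\iota c$ and the image of $\Gamma$.}
\end{equation}

Unless otherwise stated, $H$ is any connected reductive group over
$\Q$. Let $\hat H$ be its pinned dual group, with maximal torus
$\hat T$, and let ${}^LH=\hat H\rtimes W_\Q$. We write $\fr h$ for the
derived algebra of $\Lie\hat H$ and put
$\fr a=\fr h\cap\Lie\hat T$. We identify $\DD$ with the set of simple
roots of $\fr h$, which is a basis of $\fr a^*$, and we denote the
simple root vectors by $e_\alpha$. Let $n_0\in\hat H$ be the image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the
principal $\SL_2$ attached to the pinning. It acts on $\fr a$ as
$-\iota$, it is fixed by all pinned automorphisms, and
$n_0^2=(2\rho)(-1)$. Here $2\rho$ is the sum of the positive roots of
$H$, viewed as a cocharacter of $\hat T$.

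A cuspidal representation $\pi$ of $H(\A_\Q)$ is \emph{cohomological}
of weight $\lambda$ if $\pi_\infty$ has the infinitesimal character of
the algebraic representation $V$ of highest weight $\lambda$, and
$\pi_\infty\otimes V^\vee$ has non-zero relative Lie algebra cohomology
for $H^{\mathrm{der}}(\R)^\circ$. Regular algebraic cuspidal
representations of $\GL_n$ are cohomological \cite[Lemme~3.14]{C}. We
write the infinitesimal character as
\[\mu=\lambda+\rho=\mu_0+\mu_1\in\Lie\hat T,\]
where $\mu_0$ is central and $\mu_1\in\fr a$.

Let $G$ be another connected reductive group over $\Q$, and let $\fr g$
be the derived algebra of $\Lie\hat G$. By a \emph{transfer} we mean a
continuous homomorphism
\[\xi:{}^LH\times\SL_2(\C)\to{}^LG\]
over $W_\Q$ which is algebraic on $\hat H\times\SL_2(\C)$ and takes
$W_\Q$ to semisimple elements. This includes base change, automorphic
induction, tensor constructions, twisting by arbitrary Hecke
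characters, non-tempered lifts of Arthur type, and their composites.

Let $A(x)\in\Aut(\fr g)$ denote conjugation by $\xi(x)$, and let
\[f:\Lie\hat H\oplus\fr{sl}_2\to\fr g\]
be the differential of $A$. We call $\xi$ \emph{non-trivial} if
$f(\fr h)\neq 0$. On $\C^\times\subset W_\R$ we have
$A(e^u)=\exp\ad(u\nu+\ov u\nu')$ with $\nu,\nu'\in\fr g$, and $A(j)$
interchanges $\nu$ and $\nu'$. The infinitesimal character that
functoriality prescribes for a lift of $\pi$ is given, on the derived
group of $G$, by
\begin{equation}\label{inf}
\tilde\mu=f(\mu)+\nu+\tfrac12f(h),\qquad h=\diag(1,-1)\in\fr{sl}_2.
\end{equation}
The three terms are commuting semisimple elements. We call $\xi$
\emph{unitary} if
\begin{equation}\label{unit}
f(\mu_0+c\mu_0)+\nu+\nu'
\end{equation}
has purely imaginary eigenvalues on $\fr g$. For semisimple $H$ this
says that $A(\C^\times)$ is bounded. In general it is the boundedness
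condition, modulo the center, that the composite of $\xi$ with an
Arthur parameter of $\pi_\infty$ must satisfy to be an Arthur
parameter.

We call $G$ \emph{Hermitian} if $G^{\mathrm{ad}}(\R)$ has a compact
maximal torus with a complex cocharacter $m$ such that
$\langle\beta,m\rangle$ is $0$ for compact roots $\beta$ and $\pm1$
for non-compact ones. The group of any Shimura datum is Hermitian. A
representation of $G(\R)$ is \emph{$\ov\partial$-cohomological} if it
has non-zero relative cohomology for the parabolic subalgebra defined
by $m$, with coefficients in the fiber of some automorphic vector
bundle \cite{H}. These are the representations that contribute to
coherent cohomology. We shall consider three conditions on $\xi$.
\begin{enumerate}
\item[(B)] $G$ is CM-inner, and $\tilde\mu$ is the infinitesimal
character of a finite-dimensional representation.
\item[(C)] $G$ is Hermitian, and $\tilde\mu$ is the infinitesimal
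character of a $\ov\partial$-cohomological representation.
\item[(D)] $G^{\mathrm{ad}}(\R)$ has a compact maximal torus, and
$\tilde\mu$ is the infinitesimal character of a non-degenerate limit
of discrete series\footnote{That is, one whose Harish-Chandra
parameter is orthogonal to no compact root. Discrete series are
included.}.
\end{enumerate}
In cases (C) and (D) the compact torus shows that $c$ acts on the
Dynkin diagram of $G$ as the opposition involution. Its conjugates
then do the same, so $G$ is CM-inner in all three cases.

\begin{defn}\label{access}
The representation $\pi$ is \emph{accessible} if there is a
non-trivial transfer satisfying (B), or a non-trivial unitary transfer
satisfying (C).
\end{defn}

Rational Levi subgroups of Hermitian groups are CM-inner, so (B)
accounts for the Betti cohomology of Shimura varieties and of their
boundary strata. Allowing all CM-inner groups in (B) only strengthens
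our negative results. The second alternative accounts for square
integrable coherent classes. The coherent cohomology of the boundary
is assembled from Betti cohomology of the linear parts, and coherent
cohomology of the Hermitian parts, of Levi subgroups \cite{HZ}, so it
leads to the same two alternatives. Theorem~\ref{orbits} will also
give a bound under (C) without unitarity.

\section{Cohomological weights}

In this section we show that the weight of $\pi$ is invariant under
$\Delta$. For $\GL_n$ this follows from the purity lemma of Clozel
\cite{C}, as explained by Patrikis \cite[\S 2.4]{P}, and we use the
same idea in general.

Let $M\subset\C$ be a totally complex finite Galois extension of $\Q$,
and let $\chi$ be a quasi-character of its id\`ele class group $C_M$.
The differential of $\chi$ on $M\otimes\R$ has the form
$x\mapsto\sum_\sigma a_\sigma(\chi)\sigma(x)$, where $\sigma$ runs
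through $\Gal(M/\Q)$. If all the $a_\sigma(\chi)$ are rational then a
power of $\chi$ is algebraic, and the theorem of Artin and Weil
\cite{W} (see also \cite[\S 2.3]{P}) gives
\begin{equation}\label{weil}
a_\gamma(\chi)=a_1(\chi),\qquad\gamma\in\Gamma.
\end{equation}

\begin{lem}\label{weight}
The element $\mu_1$ is fixed by $\Delta$, and $\mu$ is fixed by
$\Gamma$.
\end{lem}

\begin{proof}
For a suitable torsion-free arithmetic subgroup $\Lambda$ of
$H^{\mathrm{der}}(\Q)\cap H^{\mathrm{der}}(\R)^\circ$, the
representation $\pi$ gives a non-zero cuspidal class with coefficients
in $V^\vee$. By \cite[\S 5]{B2} cuspidal cohomology embeds in the image
$H^*_!(\Lambda,V^\vee)$ of compactly supported cohomology in ordinary
cohomology. Extending scalars by $\sigma\in\Aut(\C)$ we obtain
$H^*_!(\Lambda,{}^\sigma V^\vee)\neq 0$, where ${}^\sigma V$ has
highest weight $\sigma\lambda$.

A compactly supported closed form which is not exact has a non-zero
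square integrable harmonic projection. Such harmonic forms come from
the discrete spectrum \cite{BG}. Hence some irreducible unitary
representation of $H^{\mathrm{der}}(\R)^\circ$ has cohomology with
coefficients in ${}^\sigma V^\vee$, and by Wigner's lemma it has the
infinitesimal character of ${}^\sigma V$. A unitary representation is
isomorphic to its conjugate dual, and the conjugate dual of
${}^\sigma V$ has highest weight $\iota c\sigma\lambda$ on the derived
group. It follows that $\iota c\sigma\mu_1=\sigma\mu_1$ for all
$\sigma$, which is the first assertion.

It remains to treat $\mu_0$. Let $Z$ be the connected center of $H$,
choose $M$ splitting $Z$, and let $y$ be a cocharacter of $Z$.
Composing the central character of $\pi$ with
$x\mapsto N_{M/\Q}(y(x))$ gives a quasi-character $\chi$ of $C_M$ with
$a_\sigma(\chi)=\langle\lambda,\sigma y\rangle$. By \eqref{weil} the
restriction of $\lambda$ to $Z$ is fixed by $\Gamma$, hence so is
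$\mu_0$.
\end{proof}

\section{Singular roots}

We turn to the target group. Throughout this section and the next,
$\xi$ is a transfer satisfying (B), (C) or (D). Choose a Cartan
subalgebra $\fr t$ of $\fr g$ containing $\tilde\mu$ and $f(\fr a)$.
Let $\LL$ be the centralizer of $\tilde\mu$ in the group of inner
automorphisms of $\fr g$. It is connected, being the centralizer of a
semisimple element of the Lie algebra.

\begin{lem}\label{sing}
The eigenvalues of $\ad\tilde\mu$ are rational, and
\[\Lie\LL=\fr z\oplus\fr s_1\oplus\dots\oplus\fr s_r,\]
where $\fr z$ is the center and each $\fr s_i$ is isomorphic to
$\fr{sl}_2$. In case \textup{(B)} we have $r=0$. A root of
$(\fr g,\fr t)$ is non-zero on at most two of the lines
$\fr t_i=\fr t\cap\fr s_i$ in case \textup{(C)}, and on at most three
in case \textup{(D)}.
\end{lem}

\begin{proof}
In case (B) the element $\tilde\mu$ is integral and regular. In the
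other cases it is represented by an integral weight of the compact
torus which is orthogonal to no compact root. For (D) this is the
definition. For (C) it follows from the Casselman--Osborne lemma
\cite{CO}, according to which the infinitesimal character is
$\kappa+\rho_G$ with $\kappa$ integral and dominant for the compact
roots (cf.\ \cite[\S 4]{H}).

Let $\pm\beta_1,\dots,\pm\beta_r$ be the roots of $G$ orthogonal to
this weight. They are non-compact, and their coroots are the roots of
$\LL$. If two different $\beta_i,\beta_k$ were not orthogonal, then one
of $\beta_i\pm\beta_k$ would be a compact root orthogonal to the
weight. So the $\beta_i$ are mutually orthogonal, which gives the
decomposition. For the last assertion we must bound, for a root
$\beta$ of $G$, the number of non-zero integers among
$n_i=\langle\beta,\beta_i^\vee\rangle$.

In case (C) choose the signs so that $\langle\beta_i,m\rangle=1$.
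Applying the reflections in the $\beta_i$ we see that
$\beta-\sum_{i\in I}n_i\beta_i$ is a root for every subset $I$.
Therefore all the numbers $\langle\beta,m\rangle-\sum_{i\in I}n_i$ lie
in $\{-1,0,1\}$. The largest and the smallest differ by $\sum|n_i|$,
so $\sum|n_i|\leq 2$.

In case (D), a root in the span of the $\beta_i$ is one of the
$\pm\beta_i$, and then just one $n_i$ is non-zero. For any other root
the squared cosines of its angles with the $\beta_i$ have sum less
than $1$. Each non-zero term is at least $1/4$, so there are at most
three.
\end{proof}

\section{Galois orbits of simple roots}

We now know that $\Delta$ fixes $\mu_1$, and that $\LL$ is small. The
first two lemmata of this section connect these facts by realizing
$\Delta$ inside $\LL$.

\begin{lem}\label{gamma}
If $w\in W_\Q$ maps to $\gamma\in\Gamma$, then $A(w)\in\LL$, and
$A(w)f(x)=f(\gamma x)$ for all $x\in\Lie\hat H$.
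\end{lem}

\begin{proof}
The formula holds because $\xi$ is a homomorphism, and $A(w)$ is inner
because $G$ is CM-inner. It fixes $f(h)$, and it fixes $f(\mu)$ by
Lemma~\ref{weight}. By \eqref{inf} we only have to show that it fixes
$\nu$. Note that $\ad\nu$ has rational eigenvalues, by \eqref{inf} and
Lemma~\ref{sing}.

The representation $A$ of $W_\Q$ factors through a relative Weil group
$W_{M/\Q}$, an extension of $\Gal(M/\Q)$ by $C_M$, and we can take $M$
totally complex \cite[\S 2.2]{Ta}. Decompose
$\fr g=\bigoplus\fr g_\chi$ under $C_M$. Then $\ad\nu$ acts on
$\fr g_\chi$ by $a_1(\chi)$. An element of $W_\Q$ above $\sigma$
carries $\fr g_\chi$ to $\fr g_{\chi\circ\sigma^{-1}}$, on which
$\ad\nu$ acts by $a_1(\chi\circ\sigma^{-1})=a_\sigma(\chi)$. Thus, if
$\fr g_\chi\neq 0$, all the $a_\sigma(\chi)$ are eigenvalues of
$\ad\nu$, and so they are rational. Now \eqref{weil} says that $A(w)$
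preserves each eigenspace of $\ad\nu$. As $\fr g$ is semisimple, $A(w)$
fixes $\nu$.
\end{proof}

\begin{lem}\label{conj}
Suppose that $\xi$ is unitary and satisfies \textup{(C)} or
\textup{(D)}. There is $g\in\LL$ such that $gf(x)=f(\iota cx)$ for all
$x\in\fr a$.
\end{lem}

\begin{proof}
Consider the automorphism
\[A_c=A\left(n_0\rtimes j,\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right).\]
It sends $f(x)$ to $-f(\iota cx)$ for $x\in\fr a$, so it negates
$f(\mu_1)$ by Lemma~\ref{weight}. It also negates $f(h)$, and it sends
$f(\mu_0)+\nu$ to $f(c\mu_0)+\nu'$. Hence $A_c\tilde\mu+\tilde\mu$ is
the element \eqref{unit}. This is a sum of commuting semisimple
elements with rational eigenvalues, while its eigenvalues are purely
imaginary by assumption. It is therefore zero, and
$A_c\tilde\mu=-\tilde\mu$.

Let $C$ be an automorphism of $\fr g$ acting as $-1$ on $\fr t$. Both
$C$ and $A_c$ induce the opposition involution of the Dynkin diagram of
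$\fr g$, so $g=CA_c$ is inner. It fixes $\tilde\mu$ and has the
required effect on $f(\fr a)$.
\end{proof}

\begin{thm}\label{orbits}
Let $\alpha\in\DD$ satisfy $f(e_\alpha)\neq 0$. The orbit of $\alpha$
under $\Gamma$ has one element in case \textup{(B)}, at most two in
case \textup{(C)}, and one, two or four in case \textup{(D)}. If $\xi$
is unitary, then the assertions for \textup{(C)} and \textup{(D)} also
hold for the orbit under $\Delta$.
\end{thm}

\begin{proof}
Let $\Omega$ be the group in question, $\Gamma$ or $\Delta$. By the two
lemmata and \eqref{gen}, for each $\delta\in\Omega$ there is
$g_\delta\in\LL$ with $g_\delta\circ f=f\circ\delta$ on $\fr a$. Write
\[f|_{\fr a}=f_0+f_1+\dots+f_r\]
according to $\fr t=\fr z\oplus\fr t_1\oplus\dots\oplus\fr t_r$. Since
$\LL$ is connected, it acts trivially on $\fr z$ and preserves each
$\fr s_i$. If $f_i\neq 0$ for some $i\geq 1$, then
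$g_\delta\circ f_i=f_i\circ\delta$ shows that $g_\delta$ preserves the
Cartan subalgebra $\fr t_i$ of $\fr s_i$, so it acts there by $\pm 1$.
Consequently
\begin{equation}\label{eigen}
f_0\circ\delta=f_0\qquad\text{and}\qquad
f_i\circ\delta=\pm f_i\quad(1\leq i\leq r).
\end{equation}

Decompose $f(e_\alpha)$ into weight vectors for $\fr t$. On each
non-zero component $\fr a$ acts through $\alpha$, so there is a root
$\beta$ of $(\fr g,\fr t)$ with
\[\alpha=\beta\circ f_0+\beta\circ f_1+\dots+\beta\circ f_r.\]
Let $Y\subset\fr a^*$ be the span of the terms on the right. By
Lemma~\ref{sing} its dimension is at most $1$, $3$ or $4$ in the three
cases. By \eqref{eigen} the group $\Omega$ preserves $Y$ and acts on it
through an elementary abelian $2$-group. Hence the size of the orbit of
$\alpha$ is a power of $2$. The orbit consists of simple roots, which
are linearly independent, so its size is also at most $\dim Y$.
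\end{proof}

\begin{rem}
As $H$ may be a product, the bounds also apply to transfers that
combine $\pi$ with auxiliary cohomological cusp forms. The value four
does occur in case (D). Let $H=\Res_{K/\Q}\PGL_2$, where $K$ is
biquadratic over a totally real field $F=K\cap\Qcm$, and let $K_1$ be
an intermediate quadratic field. The Asai representation for $K/K_1$,
induced to $F$, takes values in $\SO_8$. At each real place of $F$ it
gives an infinitesimal character $(a,a,0,0)$ with $a$ a positive
integer. The singular roots $e_1-e_2$ and $e_3\pm e_4$ can all be made
non-compact in $\SO(4,4)$.
\end{rem}

The next lemma is the source of Condition~2 in Theorem~\ref{thm2}. We
write $V_\omega$ for the irreducible representation of $\fr h$ with
highest weight $\omega$.

\begin{lem}\label{distinct}
Let $H$ be as in Theorem~\ref{thm2}, with $H_0$ of absolute rank at
least $4$. Suppose that no simple factor of $\fr h$ is stable under
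$\Gamma$, and that $\xi$ is non-trivial and satisfies \textup{(C)}.
Then there is a non-zero dominant weight $\omega$ of one simple factor
of $\fr h$ such that every Galois conjugate of $\mu$ has distinct
eigenvalues on $V_\omega$.
\end{lem}

\begin{proof}
Let $\fr h_1$ be a simple factor of $\fr h$, and let $\fr g'$ be a
simple factor of $\fr g$ to which it maps non-trivially. Choose
$\gamma\in\Gamma$ with $\gamma\fr h_1\neq\fr h_1$, and let $g=A(w)$ be
as in Lemma~\ref{gamma}. Since $g$ is inner it preserves $\fr g'$, so
$\fr h_1\oplus\gamma\fr h_1$ embeds in $\fr g'$. In particular $\fr g'$
has rank at least $8$. The elements $x-\gamma x$ with
$x\in\fr a\cap\fr h_1$ are killed by $f_0$, by \eqref{eigen}. Hence at
least four of the $\fr s_i$ lie in $\fr g'$. Thus $\fr g'$ is dual to a
non-compact Hermitian factor of $G$, which excludes type $E_8$. We
conclude that $\fr g'$ is classical. Let $U$ be a standard
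representation of $\fr g'$.

We claim that each eigenvalue of $\tilde\mu$ on $U$ has multiplicity at
most $3$. As the simple factors of $\Lie\LL$ have type $A_1$, the only
other possibility is that $\fr g'$ is even orthogonal and the
eigenvalue $0$ has multiplicity $4$. In suitable coordinates the roots
$e_1\pm e_2$ then vanish on $\tilde\mu$. There are more than two
$\fr s_i$ in $\fr g'$, so we may suppose that $e_3-e_4$ vanishes as
well. But $e_1-e_3$ is orthogonal to none of these three roots,
contrary to Lemma~\ref{sing}. This proves the claim.

Let $\eta$ be a highest weight of $\fr h$ in $U$ whose component
$\omega$ on $\fr h_1$ is non-zero. The semisimple element
$\tilde\mu-f(\mu)$ commutes with $f(\fr h)$, so there is a copy
$U_1\subset U$ of $V_\eta$ on which it is scalar. Suppose that $\mu$
has a repeated eigenvalue on $V_\omega$. Since $\gamma\mu=\mu$, the same
is true on $V_{\gamma\omega}$. If $\gamma\eta=\eta$, then
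$V_\omega\otimes V_{\gamma\omega}$ is a tensor factor of $U_1$, and
$\tilde\mu$ has an eigenvalue of multiplicity at least $4$. If
$\gamma\eta\neq\eta$, lift $g$ to $\tilde g\in\GL(U)$. Then
$\tilde gU_1\cong V_{\gamma\eta}$ meets $U_1$ trivially, and $\tilde g$
commutes with $\tilde\mu$, so we again find an eigenvalue of
multiplicity at least $4$. Both cases contradict the claim, hence $\mu$
has distinct eigenvalues on $V_\omega$.

This applies to every $\omega$ obtained from any choice of $\fr h_1$,
$\fr g'$, $U$ and $\eta$. The automorphisms $A(w)$ with $w\in W_\Q$
permute these choices, so the non-empty set of all such $\omega$ is
Galois stable. The lemma follows.
\end{proof}

\section{Limits of discrete series}

So far we have found obstructions, and we now construct transfers where
they vanish. We use two standard facts.

First, for a totally real field $F\subset\ov\Q$, a homomorphism
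$\xi_0:\hat H\rtimes W_F\to{}^LG_0$ over $W_F$ induces a transfer to
$\Res_{F/\Q}G_0$ \cite[\S\S 4--5]{B1}. We take it to be trivial on
$\SL_2(\C)$. Its effect at a real place of $F$ is computed by applying
$\xi_0$ to a Galois conjugate of the parameter of $\pi_\infty$.

Second, let $G$ be Hermitian, and let $\phi$ be a real parameter with
$\phi(z)=(z/\ov z)^{\kappa+\rho_G}$ on $\C^\times$, where $\kappa$ is a
cocharacter of a maximal torus of $\hat G$ on which $\phi(j)$ acts by
inversion. The packet of $\phi$ consists of the non-zero limits of
discrete series with that infinitesimal character \cite{KZ},
\cite[\S 5.7]{Sh}. It has a non-degenerate member if some Weyl
conjugate of $\kappa+\rho_G$ is orthogonal to no compact root, and such
a member is $\ov\partial$-cohomological \cite[\S 3]{BHR}.

Our first construction generalizes the induction used in
\cite{HST,BCGP}. Its output is a weakly regular odd parameter in the
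sense of Fakhruddin and Pilloni \cite[\S 9]{FP}.

\begin{lem}\label{unitary}
Let $H$ be semisimple, and let $\omega\neq 0$ be a dominant character
of $\hat T$. Suppose that every Galois conjugate of $\mu$ has
eigenvalues of multiplicity at most $2$ on
\[R=\bigoplus_{\omega'\in\Delta\omega}V_{\omega'}.\]
Then there is a non-trivial unitary transfer satisfying \textup{(C)}.
It carries every tempered parameter with infinitesimal character $\mu$
to the parameter of a non-degenerate limit of discrete series.
\end{lem}

\begin{proof}
Choose a finite Galois extension $M/\Q$ containing $\sqrt{-1}$ such
that the Galois action on $\DD$ factors through $\Gal(M/\Q)$. Put
$E=M\cap\Qcm$, and let $F$ be its maximal totally real subfield. Then
$W_E$ acts on $\DD$ through the image of $\Gamma$, and
$W_F=W_E\cup jW_E$.

Fix highest weight vectors $v_{\omega'}$. There is a unique extension
of $R$ to $\hat H\rtimes\Delta$ in which $\Delta$ permutes these
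vectors. Thus $R$ is a representation of $\hat H\rtimes W_E$. The twist
of $V_{\omega'}$ by the pinned automorphism $\iota$ is its dual, so it
carries a unique bilinear form $B$ with
\[B(gx,\iota(g)y)=B(x,y)\quad(g\in\hat H),\qquad
B(v_{\omega'},n_0v_{\omega'})=1.\]
The transpose of $B$ has the same invariance, so it equals $bB$, where
\[b=B(n_0v_{\omega'},v_{\omega'})=B(n_0^2v_{\omega'},n_0v_{\omega'})
=(-1)^{\langle\omega,2\rho\rangle}.\]
We extend $B$ to $R$ as an orthogonal sum. By uniqueness it is
invariant under $\Delta$. Now put $\delta=\iota c\in\Delta$ and
$B'(x,y)=B(x,\delta y)$. Since $\delta^2=1$ and $j^2$ acts trivially on
$R$, we have
\[B'(gx,jgj^{-1}y)=B'(x,y)\quad(g\in\hat H\rtimes W_E),\qquad
B'(y,x)=bB'(x,j^2y).\]
That is, $R$ is conjugate self-dual of sign $b$.

Let $N=\dim R$, and define $e\in\{0,1\}$ by $(-1)^e=(-1)^{N-1}b$.
Choose a unitary Hecke character $\chi$ of $E$ whose restriction to
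$\A_F^\times$ is the $e$-th power of the quadratic character of $E/F$.
Then $R\otimes\chi$ is conjugate self-dual of sign $(-1)^{N-1}$. It
therefore extends to a homomorphism from $\hat H\rtimes W_F$ to the
$L$-group of the quasi-split unitary group $\UU_N$ for $E/F$. This is
\cite[Theorem~8.1]{GGP}, whose proof applies to any group with a
subgroup of index two. The resulting transfer is non-trivial and
unitary.

At a real place $v$ of $F$ we have $\chi_v(z)=(z/\ov z)^{t}$ with
$t\in e/2+\Z$. The coordinates $a_1,\dots,a_N$ of the transferred
infinitesimal character are obtained by adding $t$ to the eigenvalues
of a Galois conjugate of $\mu$ on $R$. These eigenvalues lie in
$\langle\omega,\rho\rangle+\Z$, so $a_i\in(N-1)/2+\Z$. No value occurs
more than twice, so the $a_i$ can be divided into two lists of lengths
$\lceil N/2\rceil$ and $\lfloor N/2\rfloor$, each without repetition.
This gives a Weyl conjugate orthogonal to no compact root, and (C)
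follows.

Finally, a tempered parameter is carried to one whose restriction to
$\C^\times$ is $\bigoplus(z/\ov z)^{a_i}$. A parameter of a real unitary
group is determined by this restriction \cite[Theorem~8.1]{GGP}, so it
is the parameter of the limits of discrete series just found.
\end{proof}

For outer forms of $E_6$ the multiplicities are too large for this
lemma, and we use an exceptional group instead.

\begin{lem}\label{e6}
Let $H$ and $\pi$ be as in Theorem~\ref{thm2}, with $K$ totally real
and $H_0$ of type $E_6$. Then the conclusions of Lemma~\ref{unitary}
hold.
\end{lem}

\begin{proof}
Let $G_0$ be a simply connected group of type $E_7$ over $K$ which is
Hermitian and non-compact at every real place, for example the base
change of the group of \cite{Ba}. Its dual group is $\Aut(\fr e_7)$. We
use the description
\[\fr e_7=\fr f_4\oplus(\fr{sl}_2\otimes J)\supset
\fr f_4\oplus(h\otimes J_0)=\fr e_6\]
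of Tits \cite{Ti}, where $J$ is the complex exceptional Jordan algebra
and $J_0$ is its trace zero part. The group $F_4\times\PGL_2$ acts on
$\fr e_7$. The normalizer $\mathcal N$ of the diagonal torus of
$\PGL_2$ acts on $\fr e_6$ through an involution with fixed algebra
$\fr f_4$. All such involutions are conjugate, so we can identify
$\Lie\hat H_0$ with $\fr e_6$ in such a way that this is the pinned
involution $\iota$.

Let $L/K$ be the quadratic extension through which the Galois group
acts on the diagram of $H_0$. By weak approximation there is a
character $\chi$ of $L$, of order at most two, which has opposite signs
at the two places above each real place of $K$ that splits in $L$.
Projectivizing $\Ind_L^K\chi$ gives a homomorphism
$\theta:W_K\to\mathcal N$ which lifts $W_K\to\Gal(L/K)$ and takes every
complex conjugation to an element of order exactly two. We define
\[\xi_0(g\rtimes w)=(g\,\theta(w),w),\qquad g\in\hat H_0,\quad w\in W_K.\]
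This gives a non-trivial unitary transfer to $\Res_{K/\Q}G_0$.

Fix a real place $v$, and let $\mu_v$ be the corresponding component of
$\mu$. As $K$ is totally real and $H$ is not CM-inner, the normal
subgroup $\Gamma$ preserves each component of $\DD$ and acts on it
non-trivially. By Lemma~\ref{weight}, $\mu_v$ lies in the Cartan
subalgebra $\fr c$ of $\fr f_4$ given by the pinning. It is regular in
$\fr e_6$, so its kernel on $J$ is the zero weight space $J^{\fr c}$,
which is spanned by three idempotents. Its centralizer in $\fr e_7$ is
therefore
\[\fr c\oplus(\fr{sl}_2\otimes J^{\fr c}).\]
All roots of this subalgebra have degree $\pm 1$ in the grading of
$\fr e_7$ by $h/2$. This grading is minuscule, and it is unique up to
conjugacy, so it corresponds to the grading by $m$ for $G_0$. Hence the
singular roots are non-compact for a suitable Weyl conjugate. Since
$\mu_v$ is integral, (C) holds.

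Now let $\phi$ be a tempered parameter with infinitesimal character
$\mu_v$. Then $\phi(z)=(z/\ov z)^{\mu_v}$ and
$\phi(j)=tn_0\rtimes j$ for some $t$ in the maximal torus. Let $\delta$
be the product of $\iota$ with the pinned action of $j$. The relation
$\phi(j)^2=\phi(-1)$ says that $\delta(t)=t$, and conjugation by an
element $u$ of the torus multiplies $t$ by $u\delta(u)$. As $\delta$
permutes the simple coroots, which form a basis of the cocharacter
lattice, we can arrange that $t=1$.

The element $n_0$ lies in $F_4$ and acts as $-1$ on $\fr c$. It acts
trivially on $J^{\fr c}$, because the Weyl group of $F_4$ permutes the
three idempotents through a surjection onto $S_3$, which kills its
center. The involution $\theta(j)$ negates some non-zero semisimple
element $h'\in\fr{sl}_2$. Thus $\xi_0(\phi(j))$ acts as $-1$ on the
Cartan subalgebra $\fr c\oplus(h'\otimes J^{\fr c})$ of $\fr e_7$. So
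$\xi_0\circ\phi$ is a parameter of limits of discrete series, and we
have seen that one of them is non-degenerate.
\end{proof}

\section{End of proof}

Let $H=\Res_{K/\Q}H_0$, where $H_0$ is $\GL_n$ or an adjoint absolutely
simple group. The Galois group permutes the simple factors of $\fr h$
transitively and preserves the kernel of $f$. Hence $f$ is injective on
$\fr h$ for every non-trivial transfer, and Theorem~\ref{orbits}
applies to all $\alpha\in\DD$. In case (B) it shows that $H$ is
CM-inner, and then $\Delta$ has order at most two by \eqref{gen}. We
conclude that
\begin{equation}\label{two}
\text{if $\pi$ is accessible, then $|\Delta\alpha|\leq 2$ for all
$\alpha\in\DD$.}
\end{equation}

The components of $\DD$ correspond to the embeddings of $K$. The
involution $\iota$ preserves each component, and the complex
conjugations topologically generate the Galois group of the field of
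all totally real numbers. So the orbits of $\Delta$ on the set of
components have size $[K:K^+]$. It follows that, if $K\neq K^+$ and all
orbits on $\DD$ have at most two elements, then
\begin{equation}\label{stab}
\text{$[K:K^+]=2$, and the stabilizer in $\Delta$ of a component fixes
its nodes.}
\end{equation}

Let us prove Theorem~\ref{thm1}. Suppose that $\pi$ is accessible and
$K\neq K^+$. By \eqref{two} and \eqref{stab} we have $[K:K^+]=2$. If
$K$ has a real embedding, then $\iota c$ preserves the corresponding
component and acts on it as the opposition involution of $A_{n-1}$. By
\eqref{stab} this forces $n=2$. Hence $K$ is CM when $n\geq 3$.

Conversely, if $K$ is totally real or CM, then the identity transfer
satisfies (B). Here $H$ is a Levi subgroup of a Hermitian symplectic or
unitary group. If $n=2$ and $[K:K^+]=2$, we first map ${}^LH$ onto the
$L$-group of $\Res_{K/\Q}\SL_2$. We then apply Lemma~\ref{unitary} with
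$\omega$ a simple root. The representation $R$ is the sum of two
three-dimensional representations, on each of which a regular element
has distinct eigenvalues, so the hypothesis is satisfied. This proves
Theorem~\ref{thm1}.

Now let $H$ be as in Theorem~\ref{thm2}, and suppose that $\pi$ is
accessible. As $H$ is not CM-inner, the transfer satisfies (C).
Condition~1 is \eqref{two}. For Condition~2 we may assume that
$K\neq K^+$. The group $\Gamma$ acts non-trivially on $\DD$, so by
\eqref{stab} it moves some component. Being normal in the Galois group,
it moves every component. If $H_0$ has absolute rank at least $4$, then
Lemma~\ref{distinct} gives Condition~2. Otherwise the type is $A$, $B$,
$C$ or $G_2$. In these types the difference of two distinct weights of
the standard representation is a multiple of a root, and the weights
have multiplicity one. So every regular element has distinct
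eigenvalues on it, and Condition~2 holds again.

It remains to show that Conditions~1 and 2 are sufficient. If $K$ is
not totally real, let $\omega$ be the highest weight of the
representation in Condition~2. By \eqref{stab} the orbit $\Delta\omega$
has two elements. The Galois conjugates of $\mu$ are fixed by $\Delta$,
by Lemma~\ref{weight}, so they have distinct eigenvalues on both
summands of $R$. Thus Lemma~\ref{unitary} applies.

If $K$ is totally real, then $\Delta$ preserves each component of $\DD$.
It acts on it through a group of order exactly two, because of
Condition~1 and because $H$ is not CM-inner. This leaves three types.
\begin{enumerate}
\item[1.] In type $A$, let $V_\omega$ be the standard representation of
one factor. Then $R=V_\omega\oplus V_\omega^\vee$, and
Lemma~\ref{unitary} applies.
\item[2.] In type $D$, let $V_\omega$ be the vector representation of
one factor, chosen in type $D_4$ to be the eight-dimensional
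representation fixed by $\Delta$. Then $R=V_\omega$. The only eigenvalue
of a regular element that can repeat is $0$, with multiplicity two, so
Lemma~\ref{unitary} applies.
\item[3.] In type $E_6$ we use Lemma~\ref{e6}.
\end{enumerate}
In every case the lemma used also gives the assertion about tempered
$\pi_\infty$. This establishes Theorem~\ref{thm2}.

\end{document}
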